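\documentclass[12pt,a4paper,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb R}\newcommand{\C}{\mathbb C}\newcommand{\Z}{\mathbb Z}
\newcommand{\HH}{\mathbb H}\newcommand{\PP}{\mathbb P}\newcommand{\E}{\mathbb E}
\newcommand{\F}{\mathcal F}\newcommand{\W}{\mathcal W}\newcommand{\K}{\mathcal K}
\newcommand{\I}{\mathcal I}\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\diam}{diam}\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\im}{Im}\DeclareMathOperator{\re}{Re}
\swapnumbers
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{remark}\newtheorem{rem}[equation]{Remark}
\numberwithin{equation}{section}

\title{Poincar\'e inequalities in domains bounded by SLE loops}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
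For every $\kappa\in(0,4]$ we find all $(q,p)$-Poincar\'e inequalities that hold
inside an SLE$_\kappa$ loop, endpoints included. For $\kappa<4$ the condition is
$q(2-p)<2\gamma p$, where $\gamma=(4-\kappa)(12+\kappa)/48$, and $\gamma$ is also the
critical exponent in the three-point condition for the loop. For $\kappa=4$ the
condition is that $p>2$, or that $p=2$ and $q<4/3$.
\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a bounded plane domain and $1\le p,q<\infty$. By the $(q,p)$-Poincar\'e
inequality in $G$ we mean the estimate
\begin{equation}\label{poincare}
\|u-u_G\|_{L^q(G)}\le C\|\nabla u\|_{L^p(G)},\qquad u\in W^{1,p}(G),
\end{equation}
where $u_G$ is the mean value of $u$. We ask for which exponents it holds when
$\partial G$ is a Schramm--Loewner loop with parameter $\kappa\le4$. This family
contains the outer boundary of a Brownian loop ($\kappa=8/3$) and the loops of the
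simple conformal loop ensembles, which describe critical Ising interfaces ($\kappa=3$)
and level lines of the Gaussian free field ($\kappa=4$).

For $\kappa<4$, Rohde and Schramm \cite{RS} proved that SLE bounds H\"older domains.
The best H\"older exponent is due to Gwynne, Miller and Sun \cite{GMS}. In a H\"older
domain, \eqref{poincare} holds for $q=p\ge2$ \cite{SS} and for certain pairs with
$p<2$; see \cite{KOT,JK} for $q\ge p$ and \cite{HMV} for $q<p$. These theorems concern
a whole class of domains and give no necessary condition for an individual one. They
do not apply when $\kappa=4$. In that case Kavvadias, Miller and Schoug \cite{KMS}
showed that the Riemann map has modulus of continuity $(\log1/\delta)^{-1/3+o(1)}$.
As far as we know, the exact range of \eqref{poincare} was not known for any $\kappa$.

We determine it for all $\kappa\le4$. If $\kappa<4$, then \eqref{poincare} holds
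precisely when
\begin{equation}\label{range}
q(2-p)<2\gamma p,\qquad\gamma=\frac{(4-\kappa)(12+\kappa)}{48}.
\end{equation}
If $\kappa=4$, it holds precisely when $p>2$, or $p=2$ and $q<4/3$. See Theorems
\ref{main} and \ref{sharp}. The number $\gamma$ measures how close the curve comes to
touching itself: the largest arcs whose endpoints are $\delta$ apart have diameter
about $\delta^\gamma$ along a sequence of scales, and never much more.

For the positive part we sort Whitney cells by their own size and by the size of their
shadows, and count each class. This scheme is taken from Hurri-Syrj\"anen, Marola and
V\"ah\"akangas \cite{HMV}. Here the count comes from a four-arm estimate,
Proposition~\ref{fourarm}, in which the topology of the arms must be unrestricted. The
value of the four-arm exponent is known; see Wu \cite{Wu}, and Zhan \cite{Z2} for two
distinct curves. Gao, Nolin and Qian \cite{GNQ} proved unrestricted estimates for
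$8/3<\kappa\le4$ by means of loop soups. We give a direct proof of the upper bound for
all $\kappa\le4$. For the negative part we produce rooms with narrow entrances. At the
endpoint exponents a suitable room appears at a given scale only with small
probability, and we use the continuity of Brownian martingales to reach probability
one.

Section~\ref{prelim} collects the results that we quote. The inequalities are proved
in Section~\ref{positive}. Section~\ref{rooms} constructs the rooms, and
Section~\ref{sharpness} deduces that no other inequality holds. Consequences for the
Neumann problem and for Brownian motion are in Section~\ref{appl}.

\section{Notation and preliminaries}\label{prelim}

We fix $\kappa\in(0,4]$ and put
\[
d=1+\frac\kappa8,\qquad h=\frac8\kappa-1,\qquad
a=\frac{(4-\kappa)(12+\kappa)}{8\kappa}.
\]
Then $h\ge1$, $a+d=6/\kappa$ and $\gamma=a/(a+d)$. We write $B^+(R)=B(0,R)\cap\HH$,
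and $\omega$ denotes harmonic measure. The symbols $\lesssim$ and $\asymp$ hide
constants, which may depend on the sample in almost sure statements.

Let $\eta$ be chordal SLE$_\kappa$ in $\HH$, with driving function $W$, filtration
$(\F_t)$ and maps $\partial_tg_t=2/(g_t-W_t)$. Set
\[
f_t(w)=g_t^{-1}(w+W_t),\qquad\eta^t=f_t^{-1}\circ\eta(t+\cdot).
\]
For $z\in\HH$ let $Z_t=X_t+iY_t=g_t(z)-W_t$, $\theta_t=\arg Z_t$ and
$\Upsilon_t=Y_t/|g_t'(z)|$. The Loewner equation gives
\begin{equation}\label{loewner}
\frac{\im w}{\im f_t(w)}\le|f_t'(w)|\le\frac{\im f_t(w)}{\im w},\qquad
|f_t(w)-w|\lesssim\sqrt t+\sup_{[0,t]}|W|.
\end{equation}
The curve is simple, meets $\R$ only at $0$, and is locally H\"older continuous with a
deterministic exponent \cite{RS,JL}. The process $\Upsilon_t^{d-2}\sin^h\theta_t$ is a
local martingale that tends to $0$ \cite{RS}. The curve is reversible \cite{Z1}. It can
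therefore be explored alternately from its two ends up to stopping times, and the
unexplored part is then an SLE$_\kappa$ in the slit domain.

We use the following bound of Rezaei and Zhan \cite[Theorem 1.1]{RZ}.

\begin{thm}\label{RZ}
Let $z_0=0,z_1,\dots,z_n$ be distinct points of $\overline\HH$. Put
$l_k=\min_{j<k}|z_k-z_j|$ and $P_k(x)=x^{2-d}\max\{x,\im z_k\}^{h+d-2}$. Then
\[
\PP\big(\dist(z_k,\eta)\le r_k,\ 1\le k\le n\big)
\le C_n\prod_{k=1}^n\frac{P_k(\min\{r_k,l_k\})}{P_k(l_k)}.
\]
\end{thm}

For a real point $z_k$ the factor is $\min\{r_k/l_k,1\}^h$.

Besides Koebe's theorems we need two standard facts; see \cite[Corollary 4.18]{P1} and
\cite[Chapter 11]{P2}. Let $f$ be conformal in $\HH$ and continuous up to $\R$. For an
interval $I$ with centre $x_I$ put $w_I=x_I+i|I|$ and $\delta_I=|I||f'(w_I)|$.
\begin{itemize}
\item[(C1)] Some crosscut of $\HH$ in $B(x_I,3|I|)$ separates the square over $I$ from
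$\infty$ and has its image in $B(f(w_I),C\delta_I)$.
\item[(C2)] If $A\subset\overline\HH\cap\overline B(x_I,2|I|)$ is a continuum and
$\diam A\ge|I|$, then $\diam f(A)\gtrsim\delta_I$.
\end{itemize}
The corresponding statements hold in the unit disc.

Let $\mu_\kappa$ be Zhan's SLE$_\kappa$ loop measure \cite[Section 4]{Z3}. It is a
$\sigma$-finite, M\"obius invariant measure on Jordan curves $\Gamma$ with the
following property. Root $\Gamma$ at a point sampled from its Minkowski content, which
has no atoms, and run it until it leaves a given small disc about the root. Then the
rest of the loop is $\Phi(\eta)$, where $\Phi$ maps $\HH$ conformally onto the
complement of the initial arc in the sphere, and $\eta$ is conditionally a chordal
SLE$_\kappa$. Using two different roots, we see that almost every loop is covered by
the interiors of finitely many arcs $\Phi(\eta[t_1,t_2])$, $0<t_1<t_2<\infty$, in which
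$\eta$ has any prescribed almost sure property. We call these arcs \emph{charts}.

From now on $G$ is the bounded component of $\C\setminus\Gamma$ and $\phi$ is a Riemann
map of the unit disc onto $G$. A dyadic arc $I$ of the circle, of generation
$n=n(I)\ge0$, has the \emph{cell} and the \emph{shadow}
\[
Q_I=\phi\big(\{t\zeta:\zeta\in I,\ 2^{-n-1}<1-t\le2^{-n}\}\big),\qquad
S_I=\bigcup_{J\subset I}Q_J.
\]
Put $\ell_I=\diam Q_I$. Then $|Q_I|\asymp\ell_I^2$ and
$\dist(Q_I,\Gamma)\asymp\ell_I$. In a chart, and for $T>t_2$, the map
$f_T^{-1}\circ\Phi^{-1}\circ\phi$ extends conformally across the circle by reflection.
Hence, for small $I$ in the chart,
\begin{equation}\label{chart}
Y_T(z)\asymp2^{-n(I)},\qquad\Upsilon_T(z)\asymp\ell_I\qquad(z\in\Phi^{-1}(Q_I)).
\end{equation}
For the same reason, radii correspond to curves within bounded hyperbolic distance of
vertical lines.

\section{Poincar\'e inequalities}\label{positive}

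This section is devoted to the positive half of our result.

\begin{thm}\label{main}
For $\mu_\kappa$-almost every loop, inequality \eqref{poincare} holds in $G$ for all
$p,q\in[1,\infty)$ such that
\begin{itemize}
\item[(i)] $q(2-p)<2\gamma p$, if $\kappa<4$;
\item[(ii)] $p>2$, or $p=2$ and $q<4/3$, if $\kappa=4$.
\end{itemize}
\end{thm}

\begin{rem}
For $p=2$ the range jumps at $\kappa=4$: every finite $q$ is allowed when $\kappa<4$.
\end{rem}

\noindent\emph{Preparations for the proof of Theorem \ref{main}.}
Consider chordal SLE$_\kappa$ in a simply connected domain $D\subsetneq\C$, and a disc
$\overline B(z,\delta)\subset D$. Let $V(\delta)$ be the event that the curve visits
this closed disc at more than one time. The first and last visits then split the curve
into two \emph{arms} and a \emph{middle arc}. Let $D(\delta)$ be $D$ minus the arms.
Given the arms, the middle arc is an SLE$_\kappa$ in $D(\delta)$.

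The martingale in the next proof belongs to the family of Schramm and Wilson
\cite{SW}. Growing two ends at once is also the method of \cite{Z2}.

\begin{lem}\label{moment}
For every Borel set $A$ of prime ends of $D$,
\[
\E\big[\omega(z,A,D(\delta))^h;V(\delta)\big]
\le C_\kappa\,\omega(z,A,D)^h\Big(\frac\delta{\dist(z,\partial D)}\Big)^{a+2}.
\]
\end{lem}

\begin{proof}
We may assume that $100\delta\le\dist(z,\partial D)$. Fix a prime end $x$ other than
the endpoints of the curve. When pieces of the curve have been explored from the two
ends, map the slit domain onto the unit disc with $z\mapsto0$. Let $2S$ be the distance
between the images of the two tips, and let $2S_1,2S_2$ be their distances from the
image of $x$. Let $P$ be the density at $x$ of the harmonic measure of the slit domain
with respect to that of $D$. As time $s$ we use the decrease in the logarithm of the
conformal radius at $z$.

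Suppose that the first end is growing. In radial coordinates the curve is an
SLE$_\kappa(\kappa-6)$ \cite{SW}. Thus $S=\sin\theta$, $S_1=\sin\vartheta$ and
$S_2=|\sin(\theta-\vartheta)|$, where, with a standard Brownian motion $\beta$,
\begin{gather*}
d\theta=\tfrac{\kappa-4}4\cot\theta\,ds+\tfrac{\sqrt\kappa}2d\beta,\qquad
d\vartheta=\big(\tfrac12\cot\vartheta+\tfrac{\kappa-6}4\cot\theta\big)ds
+\tfrac{\sqrt\kappa}2d\beta,\\
d\log P=-\frac{ds}{2S_1^2},\qquad
d\log S_2=-\tfrac12(1+\cot\theta\cot\vartheta)\,ds.
\end{gather*}
Define
\[
N=e^{(a+2)s}P^hS^h,\qquad M=N(S_1S_2)^{4/\kappa}.
\]
By It\^o's formula, the drift of $dN/N$ is $6/\kappa-h/(2S_1^2)$. The factor
$(S_1S_2)^{4/\kappa}$ adds $\frac h2\cot^2\vartheta-\frac12-\frac2\kappa$ to it, since
the terms in $\cot\theta\cot\vartheta$ cancel. So $M$ is a local martingale. Both $N$
and $M$ are symmetric in the two ends.

Begin with the end whose $S_i$ is smaller, and change ends whenever the $S_i$ of the
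growing end is twice the other one. By continuity, the changes cannot accumulate
before the curve is exhausted. If it is exhausted, set $M=N=0$ from then on. The
growing end always has $S_i^2\le2S_1S_2$. Hence the drift of $N$ is at most
\[
N\Big(\frac6\kappa-\frac h{4S_1S_2}\Big)\le-N+CM.
\]
Localization and Fatou's lemma give $\E M_s\le1$, and then
$e^s\E N_s\le1+C\int_0^se^u\,du$. Thus $\E N_s\lesssim1$.

Stop when the conformal radius equals $8\delta$. On $V(\delta)$ this does happen. The
explored pieces are then at distance at least $2\delta$ from $z$, so they lie in the
arms. By Theorem~\ref{RZ}, the conditional probability of $V(\delta)$ at this time is
$\lesssim S^h$. Since $P$ decreases with the domain, its value $P_\delta(x)$ for
$D(\delta)$ satisfies
\[
\E[P_\delta(x)^h;V(\delta)]\lesssim\big(\delta/\dist(z,\partial D)\big)^{a+2}.
\]
Finally, $\omega(z,A,D(\delta))=\int_AP_\delta(x)\,\omega(z,dx,D)$, and Minkowski's
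inequality applies because $h\ge1$.
\end{proof}

Next we bound an escape probability by an excursion measure, in the manner of Field
and Lawler \cite{FL}.

\begin{lem}\label{escape}
Let $\overline B(z,2\delta)\subset D$ and $r\ge8\delta$. On $V(\delta)$, and given the
arms, the middle arc leaves $B(z,r)$ with probability at most $C_\kappa\omega_0^h$,
where
\[
\omega_0=\omega\big(z,\partial D(2\delta)\setminus B(z,r/4),D(2\delta)\big).
\]
\end{lem}

\begin{proof}
Let $\rho\ge4\delta$. A Brownian motion started on $\partial B(z,\rho)$ surrounds $z$
before reaching $B(z,\rho/2)$ with probability $c>0$. If it does, it exits $D(\delta)$
and $D(2\delta)$ outside $B(z,\rho/2)$. We use this with $\rho=r/2$ and with $\rho=r$.

Map $D(\delta)$ onto $\HH$, sending the tips to $0$ and $\infty$. Let $A\subset\R$
correspond to the boundary outside $B(z,r/2)$, and put $m=\int_Adx/|x|$. Up to a
constant, $m$ is the Brownian excursion measure \cite[Section 5.2]{L} of the paths from
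$A$ to the opposite half-line. The chord between the tips separates the two sides of
$D(\delta)$, so all these paths meet $\overline B(z,\delta)$.

Stop the paths there and reverse them. It follows that $m$ is at most a constant times
the measure of the excursions from $\partial B(z,\delta)$ that reach
$\partial B(z,r/2)$ inside $D(2\delta)$. The excursions that reach
$\partial B(z,3\delta/2)$ have bounded measure. Harnack's inequality in $B(z,2\delta)$
and the first paragraph now give $m\lesssim\omega_0$. In particular we may assume that
$m$ is small.

At every point of $\HH$ that corresponds to a point of $\partial B(z,r)$, the set $A$
has harmonic measure at least $c$. Pass to the strip $\log\HH$, where $A$ has length
$m$. Such a point, at distance $v$ from the nearer boundary line, lies over the centre
of an interval of length at least $v$ in which $A$ has density $\gtrsim1$. By Vitali's
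covering lemma, all these points are covered, in $\HH$, by discs
$B(x_k,\eps_k|x_k|)$ with $x_k\in\R$ and $\sum\eps_k\lesssim m$. By Theorem~\ref{RZ},
the curve meets one of them with probability $\lesssim\sum\eps_k^h\lesssim m^h$.
\end{proof}

\begin{prop}\label{fourarm}
Let $\overline B(z,r)\subset D$ and $\delta<r$. The probability that some subarc of the
curve has both endpoints in $\overline B(z,\delta)$ and leaves $B(z,r)$ is at most
$C_\kappa(\delta/r)^{a+2}$.
\end{prop}

\begin{proof}
Let $p_n$ be the supremum of this probability over all configurations with
$\delta=2^{-n}r$, and put $p_0=1$. Take $r=1$ and $n\ge5$. Write $D_m=D(2^{-m})$ and
$B=B(z,1/4)$. By Lemma~\ref{escape}, the probability is at most
\[
C\,\E\big[\omega(z,\partial D_{n-1}\setminus B,D_{n-1})^h;V(2^{1-n})\big].
\]
Let $m$ be the least integer in $[3,n-1]$ with $D_m\setminus D_{n-1}\subset B$. If
$m>3$, then $D_{m-1}\setminus D_m\not\subset B$. The latter event is determined by
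$D_m$, and its probability is at most $p_{m-3}$. Moreover,
$\partial D_{n-1}\setminus B$ lies in $\partial D_m\setminus B$. By Beurling's estimate
this set has harmonic measure $\lesssim2^{-m/2}$ in $D_m$.

For each value of $m$ we apply Lemma~\ref{moment} in $D_m$; for $m=n-1$ it is not
needed. We obtain
\[
p_n\le C\sum_{m=3}^{n-1}p_{m-3}\,2^{-m/2}\,2^{-(a+2)(n-m)}.
\]
So $q_n=2^{(a+2)n}p_n$ satisfies $q_n\le C\sum_{k<n}2^{-k/2}q_k$. By the discrete
Gronwall inequality, $(q_n)$ is bounded.
\end{proof}

We return to the loop, which we rescale so that $\diam G\le1/2$. For $x,x'\in\Gamma$
let $\Delta(x,x')$ be the smaller of the diameters of the two arcs between them. Put
\begin{gather*}
\Gamma(\delta,r)=\{x\in\Gamma:\Delta(x,x')\ge r
\text{ for some }x'\in\Gamma\cap\overline B(x,\delta)\},\\
\W_{j,k}=\{I:2^{-j-1}<\ell_I\le2^{-j},\ 2^{-k-1}<\diam S_I\le2^{-k}\},
\qquad1\le k\le j.
\end{gather*}

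\begin{lem}\label{count}
For almost every loop and all $\delta\le r\le1/2$, the set $\Gamma(\delta,r)$ meets
$\lesssim\log^3(1/\delta)\,r^{-d}(\delta/r)^a$ squares of the $\delta$-grid. Moreover,
\begin{equation}\label{classes}
\sharp\W_{j,k}\lesssim j^3\,2^{kd-a(j-k)}.
\end{equation}
\end{lem}

\begin{proof}
Two close points and the small arc between them lie in one chart, where $\Phi$ is
bi-Lipschitz. So it suffices to consider $\eta$ in a compact subset of $\HH$, with
$\delta=2^{-j}$ and with $r=2^{-k}$ small. Let $z$ be a grid point. Apply
Theorem~\ref{RZ} up to the hitting time of $\overline B(z,r)$, and
Proposition~\ref{fourarm} after it. The square at $z$ is counted with probability
$\lesssim r^{2-d}(\delta/r)^{a+2}$. The expected count is therefore
$\lesssim r^{-d}(\delta/r)^a$. Since $\sum_{k\le j}j^{-3}<\infty$, Markov's inequality
and the Borel--Cantelli lemma prove the first claim.

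For all but finitely many $I$, fact (C1) shows that $S_I$ is enclosed by a crosscut
within distance $C\ell_I$ of $Q_I$ and by the smaller arc between its endpoints. Thus a
cell of $\W_{j,k}$ lies within $C2^{-j}$ of $\Gamma(C2^{-j},c2^{-k})$ if $j-k$ is
large, and within $C2^{-j}$ of $\Gamma=\Gamma(2^{-j},2^{-j})$ otherwise. The cells are
disjoint and have area $\asymp4^{-j}$, so \eqref{classes} follows.
\end{proof}

The next lemma limits the overlap of shadows.

\begin{lem}\label{overlap}
For almost every loop and every $\eps>0$, each point of the circle belongs to at most
$C_\eps2^{\eps j}$ dyadic arcs $I$ with $\ell_I\ge2^{-j}$.
\end{lem}

\begin{proof}
We work in a chart. Let $x$ range over a compact interval that $f_T$ maps into
$\eta(0,T)$, say with $x>0$. Let $v_1>\dots>v_N$ be negative powers of $2$ with
$v_i|f_T'(x+iv_i)|\ge2^{-j}$. We must bound $N$, and may assume that $j$ and $N$ are
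large.

By (C2), the arc $f_T[x,x+v_N]$ has diameter $\gtrsim2^{-j}$. By H\"older continuity it
contains a point $\eta(t)=f_T(x_0)$ with $t\in2^{-mj}\Z$ and $x_0\in[x,x+v_N]$. Here $m$
is a large integer depending only on $\kappa$. Write $f_T=f_t\circ\psi$. The map $\psi$
takes $(x_0,\infty)$ onto $(0,\infty)$, and extends by reflection to a conformal map of
$\C\setminus(-\infty,x_0]$. Put
\[
y_i=\psi(x_0+v_i),\qquad\rho_i=\dist(y_i,\eta^t[0,T-t]).
\]
By Koebe's theorems, $\rho_i\asymp v_i|\psi'(x_0+iv_i)|$, and $\psi(x_0+iv_i)$ is within
bounded hyperbolic distance of $y_i+i\rho_i$. Hence
$\rho_i|f_t'(y_i+i\rho_i)|\gtrsim2^{-j}$.

The curve $\eta^t$ has a subarc of diameter $\rho_i$ in $\overline B(y_i,2\rho_i)$. By
subadditivity of half-plane capacity, this subarc lasts at most $2\rho_i^2$. By (C2),
its image under $f_t$ has diameter $\gtrsim2^{-j}$. H\"older continuity now gives
$\rho_i\ge2^{-mj}$.

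The intervals $\psi([x_0+v_i,x_0+2v_i))$ are disjoint, begin at $y_i$, and have length
$\asymp\rho_i$. Therefore $N\lesssim\mathcal N_t$, where $\mathcal N_t$ counts the dyadic
intervals $J\subset[-R,R]$ with $|J|\ge2^{-mj}$ and $\dist(x_J,\eta^t)\le2|J|$. The
integer $R$ depends only on the sample, so we may fix it. Sum the bound of
Theorem~\ref{RZ} over one point at a time, using $h\ge1$. For intervals of a single
length, the $n$th moment of the count is $\lesssim j^n$. So
$\E\mathcal N_t^n\lesssim j^{2n}$ for every $n$. Take $n>m/\eps$. A union bound over
$t\in2^{-mj}\Z\cap[0,T]$ and the Borel--Cantelli lemma finish the proof.
\end{proof}

When $\kappa=4$, the process $\log Z_t$ is a local martingale. Let $A_t$ and $s_t$ be
the quadratic variations of its real and imaginary parts. Then
\begin{equation}\label{four}
s_t=\log\frac{\Upsilon_0}{\Upsilon_t},\qquad
A_t+s_t=\int_0^t\frac{4\,du}{|Z_u|^2}=2\log\frac{Y_0}{Y_t}.
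\end{equation}
The two exponents in the following lemma are those behind the exponent $1/3$ of
\cite{KMS}.

\begin{lem}\label{depth}
Let $\kappa=4$, let $z$ lie in a compact subset of $B^+(R)$, and let $A$ be the value of
$A_t$ when $|Z_t|$ first equals $R$. For $n\ge0$ and $L\ge1$,
\begin{equation}\label{tail}
\PP(s_\infty>n,\ A\ge L)\lesssim(n+1)e^{-n/2}L^{-1/2}.
\end{equation}
Consequently, for almost every loop, $\sum_I\ell_I^2\,n(I)^t<\infty$ whenever $0<t<2/3$.
\end{lem}

\begin{proof}
In the time $s$, the angle $\theta$ is a Brownian motion killed on leaving $(0,\pi)$.
From a point $\theta$ it survives for time $u$ with probability
$\lesssim e^{-u/2}(1+u^{-1/2})\sin\theta$. From our starting points,
$\E[1/\sin\theta_s;\text{alive}]\lesssim e^{-s/2}$. Let $\tau$ be the time when $s_t=n$,
and put
\[
J=\int_0^n\frac{ds}{\sin^2\theta_s}=A_\tau+n=2\log\frac{Y_0}{Y_\tau}.
\]
The Markov property gives $\E[1+J;\tau<\infty]\lesssim(n+1)e^{-n/2}$.

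If $A\ge L$, then either $J\ge L/2$, or $\log|Z|$ gains quadratic variation $L/2$ after
$\tau$ without reaching $\log R$. By the reflection principle, the second case has
conditional probability $\lesssim L^{-1/2}\log(R/Y_\tau)\lesssim(1+J)L^{-1/2}$. This
proves \eqref{tail}.

Integrate \eqref{tail} in $z$ and apply the Borel--Cantelli lemma. Almost surely, for
$n,m\ge1$, the set where $s_\infty>n$ and $A\ge2^m$ has area
$\lesssim n^3m^2e^{-n/2}2^{-m/2}$. In a chart, take $R$ so large that $|Z|<R$ up to time
$T$. By \eqref{chart} and \eqref{four}, if $2^m\ge Cj$, then
\[
\sharp\{I:\ell_I\asymp2^{-j},\ n(I)\ge2^m\}\lesssim j^3m^2\,2^{(3j-m)/2}.
\]
In particular this set is empty unless $m\le3j+C\log(j+1)$. Up to a power of $j$, these
cells contribute $\lesssim2^{-j/2}+2^{(3t-2)j}$ to the series. By \eqref{classes}, the
cells with $n(I)\lesssim j$ contribute $\lesssim j^52^{-j/2}$. Both bounds are summable
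in $j$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
In all cases $1/q>1/p-1/2$. Let $Q_I^*$ be the union of $Q_I$ and its parent cell, if it
has one. Put
\[
e_I=\|\nabla u\|_{L^p(Q_I^*)},\qquad b_I=\ell_I^{1-2/p}e_I,
\]
and normalize $u$ so that $\sum e_I^p=1$. By Koebe's theorem, the Sobolev--Poincar\'e
inequality holds uniformly in the sets $Q_I^*$. So the means of $u$ over $Q_I$ and over
its parent differ by $\lesssim b_I$, and
$\|u-u_{Q_I}\|_{L^q(Q_I)}\lesssim b_I|Q_I|^{1/q}$. Summing over ancestors gives
\begin{equation}\label{chain}
\|u-u_G\|_q\lesssim\Big\|\sum_Ib_I\chi_{S_I}\Big\|_q.
\end{equation}

Let $\kappa<4$. By Lemma~\ref{overlap}, H\"older's inequality and \eqref{classes},
\[
\Big\|\sum_{I\in\W_{j,k}}b_I\chi_{S_I}\Big\|_q
\lesssim2^{\eps j}\,2^{j(2/p-1)-2k/q}\Big(\sum_{I\in\W_{j,k}}e_I^q\Big)^{1/q}
\lesssim j^3\,2^{\eps j+\Lambda(j,k)},
\]
where
\[
\Lambda(j,k)=j\Big(\frac2p-1\Big)-\frac{2k}q
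+\Big(\frac1q-\frac1p\Big)_+\big(kd-a(j-k)\big).
\]
By \eqref{classes}, the class is empty unless $\gamma j-C\log(j+1)\le k\le j$. The
function $\Lambda$ is linear, and $\Lambda(1,\gamma)=2/p-1-2\gamma/q<0$ by hypothesis.
Also $\Lambda(1,1)<0$. For $q\ge p$ this is the inequality $1/q>1/p-1/2$, and for $q<p$
we have $\Lambda(1,1)=-1-(2-d)(1/q-1/p)$. Hence $\Lambda(j,k)\le C-cj$ on the nonempty
classes. For small $\eps$ the sum over $j$ and $k$ converges.

Let $\kappa=4$. If $p>2$, Lemma~\ref{overlap} shows that the function on the right of
\eqref{chain} is bounded. If $p=2$, it is at most $(n(I)+1)^{1/2}$ on $Q_I$, by the
Cauchy--Schwarz inequality. Lemma~\ref{depth} with $t=q/2$ completes the proof.
\end{proof}

\begin{cor}\label{threepoint}
Let $\kappa<4$. For almost every loop and all $x,x'\in\Gamma$ with $0<|x-x'|\le1/2$,
\[
\Delta(x,x')\lesssim|x-x'|^\gamma\log^{\kappa/2}\frac1{|x-x'|}.
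\]
\end{cor}

\begin{proof}
For $\delta=|x-x'|$ and $r=\Delta(x,x')$ the set $\Gamma(\delta,r)$ is nonempty. So
Lemma~\ref{count} gives $r^{6/\kappa}\lesssim\delta^a\log^3(1/\delta)$.
\end{proof}

\section{Construction of rooms}\label{rooms}

We first estimate the probability of a room of unit size, and then repeat the
experiment at many places on the curve.

Fix $R$. We say that an event $E$ for $\eta$ \emph{can be prepared with probability
$\pi$} if there is a stopping time $\sigma$, no later than the exit time of $\eta$ from
$B(0,R)$, such that
\[
\PP\big(\PP(E\mid\F_\sigma)\ge1/4\big)\ge\pi.
\]
Given a constant $C_0$ and a compact set $\K\subset B^+(R)$, let $E(\eps)$ be the
following event. For some $t$, a crosscut $\xi\subset\K$ of $\HH\setminus\eta[0,t]$ with
$\diam\xi\le C_0\eps$ bounds, together with a subarc of $\eta[0,t]$, a component
$U\subset B^+(R)$ of $\HH\setminus(\eta[0,t]\cup\xi)$. Moreover, $U\cap\K$ contains a disc
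of radius $1/C_0$ that lies to the right of the whole curve.

\begin{prop}\label{neck}
There are $R$, $C_0$, $\K$ and $c>0$ such that $E(\eps)$ can be prepared
\begin{itemize}
\item[(i)] with probability $c\eps^a$ along a sequence $\eps\to0$, if $\kappa<4$;
\item[(ii)] with probability $c/\log(1/\eps)$ for all small dyadic $\eps$, if
$\kappa=4$.
\end{itemize}
\end{prop}

\begin{proof}
\emph{Step 1.} Let $\delta_I$ refer to the map $f_T$. We find constants $T,R_0,c_0$ and,
for the stated values of $\eps$, an $\F_T$-measurable family $\I$ of disjoint dyadic
intervals in $[1,2]$. It is empty unless $\sup_{[0,T]}|W|\le R_0$, and it satisfies
\begin{equation}\label{family}
\delta_I\le\eps\ \text{ and }\ \im f_T(w_I)\ge c_0\quad(I\in\I),\qquad
\E\sum_{I\in\I}|I|^h\gtrsim\eps^a.
\end{equation}

Let $\kappa=4$ and $T=1$. With positive probability $f_T[1,2]\subset\HH$. So, for
suitable $c_0$ and $R_0$, the conditions on $W$ and on $\im f_T(w_I)$ hold for all $I$
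with positive probability. Comparing areas, at most $C\eps^{-2}$ intervals then have
$\delta_I>\eps$. Let $\I$ consist of the remaining intervals of length $\eps^3$.

Let $\kappa<4$. We use the reverse flow and a martingale of Rohde and Schramm
\cite{RS}. In this step $Z=X+iY$ solves $dZ=-2\,du/Z+d\widetilde W$ with $Z_0=w_I$ and
$\widetilde W_u=W_T-W_{T-u}$. Thus $Z_T=f_T(w_I)$. Write $Z'$ for the derivative with
respect to the starting point. By It\^o's formula,
\[
M=|Z'|^{-a}\,|Z|^{1-4/\kappa}\,Y^{-\nu},\qquad\nu=\frac{(4-\kappa)^2}{8\kappa}=h-1-a,
\]
satisfies $dM/M=(1-4/\kappa)\re(1/Z)\,d\widetilde W$. It is a martingale because
$|Z|\ge|I|$. Under the measure weighted by $M$,
\[
dX=(\kappa-6)\frac X{|Z|^2}\,du+\sqrt\kappa\,d\beta,\qquad dY=\frac{2Y}{|Z|^2}\,du.
\]
Hence $|Z|^2-(4-\kappa/2)Y^2+(12-3\kappa)u$ is a local martingale. It follows that the
time at which $Y$ reaches $1$ has bounded mean, uniformly in $I$. The drift of $|Z|^2$
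is bounded, so $\sup_{[0,T]}|Z|$ is tight. By the equation for $X$, so are the suprema
of $|\int X|Z|^{-2}du|$ and of $|\widetilde W|$. Therefore, for large $T$ and $R_0$, the
event
\[
\im f_T(w_I)\ge1,\qquad\sup_{[0,T]}|W|\le R_0
\]
has weighted probability at least $1/2$. Let $\I_0$ be the family of dyadic
$I\subset[1,2]$ for which it occurs. On this event $M_T\asymp|f_T'(w_I)|^{-a}$, while
$M_0\asymp|I|^{-\nu}$. So, for every $n$,
\[
\E\sum_{I\in\I_0,\ |I|=2^{-n}}|I|^h\delta_I^{-a}\gtrsim1.
\]
Let $B_m$ be the expected sum of $|I|^h\delta_I^{-a}$ over all $I\in\I_0$ with
$2^{-m-1}<\delta_I\le2^{-m}$. It is finite because $h>1$. By \eqref{loewner} we have
$|I|^2\lesssim\delta_I\lesssim1$, and hence $\sum_{-C\le m\le2n+C}B_m\gtrsim n$. Thus
$B_m\gtrsim1$ for infinitely many $m$. For such an $m$ put $\eps=2^{-m}$, and let $\I$
consist of the maximal intervals among those $I\in\I_0$ with $\delta_I\le\eps$. Since
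$\sum_{J\subset I}|J|^h\lesssim|I|^h$, we obtain \eqref{family}.

\emph{Step 2.} We claim that, for a large $R_1$ and all $x\in[1,2]$, an SLE$_\kappa$ hits
$\overline B(x,\rho)$ before leaving $B(0,R_1)$ with probability $\gtrsim\rho^h$. Weight by
the local martingale $(g_t'(x)/X_t)^h$, where now $X_t=g_t(x)-W_t$. Then
$dX=(\kappa-6)\,dt/X+\sqrt\kappa\,d\beta$. So $X$ reaches $0$ in finite time, and $W$ stays
bounded until then. The weight tends to $\infty$, because $\int dt/X^2$ diverges. When
the weight reaches $(4/\rho)^h$, the curve is within distance $\rho$ of $x$, by Koebe's
theorem. Optional stopping at this level proves the claim.

\emph{Step 3.} We apply a second moment argument to $\eta^T$, as in \cite{SZ}. Condition
on $\F_T$, and let $\sigma$ be the time at which $\eta^T$ leaves $B(0,R_1)$. For $I\in\I$
let $H_I$ be the event that
\begin{itemize}
\item $\eta^T$ hits $\overline B(x_I,|I|/2)$ before $\sigma$, and
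\item given the curve up to $\sigma$, the whole of $\eta^T$ avoids $B(1/2,c_1)$ with
probability at least $1/2$.
\end{itemize}
By Theorem~\ref{RZ}, both discs are hit with probability $\lesssim c_1^h|I|^h$. So Step 2
gives $\PP(H_I)\gtrsim|I|^h$ if $c_1$ is small. The same theorem and the disjointness of
$\I$ give
\[
\sum_{J\ne I,\ |J|\le|I|}\PP(H_I\cap H_J)
\lesssim|I|^h\sum_J\frac{|J|^h}{|x_I-x_J|^h}
\lesssim|I|^h\int_{|I|/2}^1\frac{|I|^{h-1}}{x^h}\,dx.
\]
The last integral is bounded if $\kappa<4$, and is $\lesssim\log(1/\eps)$ if $\kappa=4$.
By the Cauchy--Schwarz inequality and \eqref{family}, the union of the $H_I$ has the
probability stated in (i) or (ii).

Suppose that $H_I$ occurs and that $\eta^T$ avoids $B(1/2,c_1)$. Stop $\eta^T$ when it
first meets the crosscut given by (C1), and continue along that crosscut to $\R$. The
resulting path cuts off a region of $B^+(R_1)$ that contains $B(1/2,c_1)\cap\HH$. This
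half-disc lies to the right of $\eta^T$. Now apply $f_T$. By \eqref{loewner},
\eqref{family} and Koebe's theorem, $E(\eps)$ occurs for suitable $R$, $C_0$ and $\K$.
\end{proof}

For $\kappa=4$ we also need rooms that are deep in the hyperbolic metric. Let $E'(L)$ be
the event that $B(i,1/C_0)$ lies to the right of $\eta$ and that, for $z=i$ and some $t$,
\[
|Z_t|\le e,\qquad Y_t\le e^{-L/2},\qquad\sup_w|f_t(w)-w|\le R/2.
\]

\begin{prop}\label{deep}
Let $\kappa=4$. There are $R\ge20$, $C_0$ and $c>0$ such that $E'(L)$ can be prepared
with probability $cL^{-1/2}$ for all $L\ge1$.
\end{prop}

\begin{proof}
Write $\log|Z_t|=\beta(A_t)$ with a Brownian motion $\beta$. The event
$H=\{\sup_{[0,L]}\beta<1\}$ has probability $\asymp L^{-1/2}$. The reflection principle
also gives
\[
\E[e^{\beta(u)};H]\lesssim(1+u)^{-3/2}(1+L-u)^{-1/2},\qquad0\le u\le L.
\]
So $H'=H\cap\{\int_0^Le^{\beta}du\le C_1\}$ has probability $\gtrsim L^{-1/2}$ for large
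$C_1$. On $H'$ the time $\sigma$ at which $A_t=L$ comes before $|Z|$ reaches $e$.

By \eqref{tail} and Markov's inequality, for a large fixed $n$ we may also require
$\PP(s_\infty>n\mid\F_\sigma)\le1/4$. By symmetry we may require $\theta_\sigma\le\pi/2$.
The probability remains $\gtrsim L^{-1/2}$.

On the resulting event $s_\sigma\le n$. By \eqref{four}, $Y_\sigma\le e^{-L/2}$, and both
\[
\sigma=\frac14\int_0^\sigma|Z|^2(dA+ds)\qquad\text{and}\qquad
\int_0^\sigma\frac{dt}{|Z|}=\frac14\int_0^\sigma|Z|(dA+ds)
\]
are bounded by constants. Hence so is $\sup_{[0,\sigma]}|W|$, and \eqref{loewner}
provides $R$. Given $\F_\sigma$, the point $i$ ends up to the right of the curve with
probability $1-\theta_\sigma/\pi\ge1/2$. So with conditional probability at least $1/4$
it does so and $s_\infty\le n$. Then $E'(L)$ occurs.
\end{proof}

Let $\Phi$ be a conformal map of $\HH$ into the sphere, and put
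$F_{t,y}(w)=\Phi(f_t(yw))$. Given $K$, call the pair $(t,y)$ \emph{$r$-admissible} if
\[
|F_{t,y}'(i)|\ge r/K\qquad\text{and}\qquad\diam F_{t,y}(B^+(R))\le Kr.
\]

\begin{prop}\label{trials}
For every $R\ge2$ there is $K=K(\kappa,R)$ with the following property. Suppose that
events $E_k$ can be prepared with probabilities $\pi_k$, that $r_k\to0$, and that
$\inf_k\pi_kr_k^{-d}>0$. Then almost surely, for infinitely many $k$, there is an
$r_k$-admissible pair $(t,y)$ such that $E_k$ occurs for the curve $\eta^t/y$.
\end{prop}

\begin{proof}
\emph{Step 1.} Let $\rho$ be small. For $z\in\rho\Z^2\cap B(i,1/2)$ let $\tau$ be the time
when $\Upsilon_t(z)=\rho$. Optional stopping gives
$\E[\sin^h\theta_\tau;\tau<\infty]\asymp\rho^{2-d}$, and Theorem~\ref{RZ} gives
$\PP(\tau<\infty)\lesssim\rho^{2-d}$. So, for a small $c_0$, the event
$\{\tau<\infty,\ \sin\theta_\tau\ge c_0\}$ has probability $\gtrsim\rho^{2-d}$.

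The map $f_1$ is continuous at $0$ and $\eta(1)\in\HH$. Hence there are $y_0>0$ and a
compact set $\K_0\subset\HH$ such that $f_1(B^+(Ry_0))\subset\K_0$ with positive
probability. Call $z$ a \emph{candidate} if $\tau<\infty$, $\sin\theta_\tau\ge c_0$, and
the curve $\eta^\tau/Y_\tau$ has this last property. This is decided at the stopping time
$t_z=\tau+Y_\tau^2$. Put $y_z=y_0Y_\tau$. By Koebe's theorem and \eqref{loewner}, a
candidate satisfies
\[
f_{t_z}(B^+(Ry_z))\subset B(z,C\rho),\qquad y_z|f_{t_z}'(iy_z)|\gtrsim\rho,\qquad
y_z^2\lesssim\rho.
\]
The number of candidates has mean $\gtrsim\rho^{-d}$. By Theorem~\ref{RZ}, its second
moment is $\lesssim\rho^{-2d}$. Thus there are at least $c\rho^{-d}$ candidates with
probability at least $2b$, where $b>0$ depends only on $\kappa$ and $R$.

\emph{Step 2.} Let $H$ be the event that no pair as in the statement exists for any
$k\ge k_0$, and suppose that $\PP(H)>0$. The martingale $M_t=\PP(H\mid\F_t)$ is
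continuous and converges to $\chi_H$. So its paths are uniformly continuous. For some
$t_0$ we have $M_{t_0}\ge1-b/8$ with positive probability, and we condition on such a
past. By Doob's inequality, $M$ then stays at or above $7/8$ with probability at least
$1-b$.

Choose $\lambda>0$ such that $\Psi=F_{t_0,\lambda}$ has no pole in $B^+(2)$. Apply Step 1 to
$\eta^{t_0}/\lambda$ with $\rho=r_k/|\Psi'(i)|$. By Koebe's theorem, every candidate yields
an $r_k$-admissible pair $(t,y)$, with $K$ depending only on $\kappa$ and $R$.

Go through the candidate times in increasing order. If no trial is running and
$M\ge7/8$, start a trial: run $\eta^t/y$ up to the stopping time that prepares $E_k$. The
trial succeeds if the conditional probability of $E_k$ is then at least $1/4$. Given the
past, this happens with probability at least $\pi_k$. At the end of a successful trial,
$M\le3/4$.

During a trial the curve $\eta^{t_0}/\lambda$ stays in one disc $B(z,C\rho)$, so boundedly
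many candidates are skipped. Consequently, with probability at least $b$, there are at
least $c'r_k^{-d}$ trials and all of them fail. Here $c'>0$ does not depend on $k$.
Decomposing according to the first success, we get
\[
\PP(\text{some trial succeeds})\ge\pi_k\,\lfloor c'r_k^{-d}\rfloor\,b,
\]
which is bounded below as $k\to\infty$. But a success makes $M$ drop by $1/8$ within time
$O(r_k)$. By uniform continuity, the probability of such a drop tends to $0$. This
contradiction shows that $\PP(H)=0$.
\end{proof}

\section{Sharpness of Theorem \ref{main}}\label{sharpness}

\begin{thm}\label{sharp}
For $\mu_\kappa$-almost every loop, inequality \eqref{poincare} fails for all
$p,q\in[1,\infty)$ that are not listed in Theorem~\ref{main}. If $\kappa<4$, then also
\[
\limsup_{|x-x'|\to0}\frac{\Delta(x,x')}{|x-x'|^\gamma}=\infty.
\]
If $\kappa=4$, the same holds with any positive exponent in place of $\gamma$.
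\end{thm}

\begin{proof}
Write the loop as an initial arc followed by $\Phi(\eta)$. The results of
Section~\ref{rooms} hold for both sides of $\eta$, so we may assume that $G$ is the image
of the right side.

Let $(t,y)$ be $r$-admissible, with $r$ small, and let $E(\eps)$ occur for $\eta^t/y$.
Denote the images of $\xi$ and $U$ under $F_{t,y}$ by the same letters. By Koebe's
theorem, $\diam\xi\le\delta:=C\eps r$, $\diam U\le Kr$, and $U\cap G$ contains a disc of
radius $r/C$. The constants are deterministic. The endpoints $x,x'$ of $\xi$ satisfy
\begin{equation}\label{ends}
|x-x'|\le\delta,\qquad\Delta(x,x')\gtrsim r.
\end{equation}
The function $u=\chi_U\min\{1,\dist(\cdot,\xi)/\delta\}$ belongs to $W^{1,p}(G)$, and
$\|\nabla u\|_p\lesssim\delta^{2/p-1}$. It equals $1$ on a set of area $\gtrsim r^2$ and
vanishes on half of $G$. Thus \eqref{poincare} implies
\begin{equation}\label{necessary}
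r^{2/q}\lesssim\delta^{2/p-1}.
\end{equation}

Let $\kappa<4$, and let $\eps_k$ be the sequence from Proposition~\ref{neck}. For a
positive integer $N$ define $r_k$ by $\eps_k=r_k^{d/a}/N$. Then
$\pi_kr_k^{-d}\ge cN^{-a}$. Proposition~\ref{trials} gives arbitrarily small rooms with
$\delta=Cr^{1/\gamma}/N$, almost surely for every $N$. By \eqref{ends}, the limit superior
is infinite. If $q(2-p)\ge2\gamma p$, then $p<2$, and \eqref{necessary} yields
$N^{2/p-1}\lesssim1$ for all $N$. So \eqref{poincare} fails.

Let $\kappa=4$. Now we may take $r_k=2^{-k}$ and $\eps_k=r_k^N$ for any $N$. Then
\eqref{ends} proves the last assertion of the theorem, and \eqref{necessary} excludes
every pair with $p<2$.

It remains to treat $\kappa=4$, $p=2$ and $q\ge4/3$. Let $z=\phi(w)$ be at a large
hyperbolic distance $\varrho$ from $z_0=\phi(0)$. Consider the function
\[
v(\zeta)=\min\Big\{\log^+\frac1{4\,\big|\zeta-w/|w|\big|},\ \log\frac1{1-|w|}\Big\}.
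\]
Its Dirichlet integral is $\lesssim\varrho$. It vanishes for $|\zeta|\le1/2$, and it is
$\gtrsim\varrho$ on the hyperbolic unit disc about $w$. Testing \eqref{poincare} with
$v\circ\phi^{-1}$ gives
\begin{equation}\label{necessary2}
\dist(z,\Gamma)^{2/q}\varrho^{1/2}\lesssim1.
\end{equation}

Apply Propositions~\ref{deep} and \ref{trials} with $r_k=2^{-k}$ and $L_k=Nr_k^{-3}$. For
a resulting pair, $z=F_{t,y}(i)$ lies in $G$ and $\dist(z,\Gamma)\gtrsim r_k$. For large
$k$ the point $z_0$ is outside $F_{t,y}(B^+(R))$. Consider the complement of the part of
the loop drawn up to the time in the definition of $E'(L_k)$. This domain contains $G$.
In its half-plane coordinate, $z$ has modulus at most $e$ and height at most
$e^{-L_k/2}$, while $z_0$ has modulus at least $R/2\ge10$. The Schwarz lemma gives
$\varrho\gtrsim L_k$. Since $2/q\le3/2$, estimate \eqref{necessary2} yields $N\lesssim1$
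for all $N$. So \eqref{poincare} fails.
\end{proof}

\section{Applications to the Neumann problem and Brownian motion}\label{appl}

Let $1<m\le\infty$. Call the Neumann problem in $G$ \emph{solvable for $L^m$} if, for
every $f\in L^m(G)$ with mean zero, there is $u\in W^{1,2}_{\rm loc}(G)$ with
$\nabla u\in L^2(G)$ and
\[
\int_G\nabla u\cdot\nabla v=\int_Gfv\qquad\text{for all bounded }v\in W^{1,2}(G).
\]

\begin{cor}
For $\mu_4$-almost every loop, the Neumann problem is solvable for $L^m$ if and only if
$m>4$, and $0$ belongs to the essential spectrum of the Neumann Laplacian in $G$.
\end{cor}

\begin{proof}
By the Riesz representation theorem and the uniform boundedness principle, solvability
for $L^m$ is equivalent to \eqref{poincare} with $p=2$ and $1/q+1/m=1$. The case
$q=p=2$ fails, so $0$ is not an isolated point of the spectrum.
\end{proof}

The outer boundaries of Brownian loops define a multiple of $\mu_{8/3}$ \cite{We,Z3}.
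For $8/3<\kappa\le4$, the intensity measure of the full-plane CLE$_\kappa$ is a multiple
of $\mu_\kappa$ \cite{ACSW}. Hence our theorems hold almost surely for all loops of that
ensemble. Substituting into \eqref{range}, we also obtain the following.

\begin{cor}
Almost surely, the interior of the outer boundary of a planar Brownian loop supports
the $(p,p)$-Poincar\'e inequality if and only if $p>32/27$. The critical three-point
exponent of this boundary is $11/27$. The interior of an SLE$_\kappa$ loop supports the
$(1,1)$-Poincar\'e inequality, that is, has a positive Cheeger constant, if and only if
$\kappa<2\sqrt{10}-4$.
\end{cor}

\end{document}
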